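\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Positive multipeak solutions to a zero mass problem:\\ arbitrary obstacles and dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the zero mass equation $-\Delta u=f(u)$ outside a dilated obstacle $RK\subset\R^N$, $N\ge3$, with Dirichlet boundary conditions. The nonlinearity grows at most like $s^{q-1}$ near zero and $s^{p-1}$ at infinity, where $2<p<2^*<q$. We prove that the number of positive solutions tends to infinity with $R$ for every obstacle of positive capacity, and that it is at least $cR^{(N-2)/2}$ if $K$ is smooth. No symmetry or nondegeneracy is assumed. Outside a ball in $\R^3$ we find solutions with any number of peaks from two up to $cR^{(q-4)/(q-2)}$, and we show that this exponent is optimal.
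\end{abstract}

\section{Introduction}

We study the number and the shape of the positive solutions to
\begin{equation}\label{prob}
-\Delta u=f(u),\qquad u\in D_0^{1,2}(\Omega),\qquad \Omega=\R^N\smallsetminus K,
\end{equation}
where $N\ge3$ and the \emph{obstacle} $K$ is a compact set with connected complement. We are mainly interested in the dilated domains $\Omega_R:=R\Omega$ for large $R$. The standard example of nonlinearity is
\begin{equation}\label{model}
f(s)=\frac{s^{q-1}}{1+s^{q-p}},\qquad 2<p<2^*:=\frac{2N}{N-2}<q.
\end{equation}

Berestycki and Lions \cite{bl} found a ground state for the limit problem
\begin{equation}\label{lim}
-\Delta u=f(u),\qquad u\in D^{1,2}(\R^N).
\end{equation}
We write $c_0$ for its energy. One positive solution to \eqref{prob} was obtained by Benci and Micheletti \cite{bm} for small obstacles and by Khatib and Maia \cite{km} for general ones, assuming uniqueness for \eqref{lim}.

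Multiplicity is due to Clapp, Maia and Pellacci \cite{cmp}. For a ball $K$ and $N\ge4$ they proved that, given $m$, there is $R(m)$ such that for $R>R(m)$ the problem in $\Omega_R$ has a positive solution with energy in $((n-1)c_0,nc_0)$ for each $n=2,\dots,m$. These solutions minimize the energy among functions invariant under $\Gamma_n:=\mathbb{Z}_n\times O(N-2)$, and they have $n$ peaks as $R\to\infty$. No bound for $R(m)$ is given. For $N=3$ the minimizers have energy below $2c_0$, and this case was left as a conjecture. We know of no later improvement for positive solutions; see \cite{cc} for a recent account and for results on nodal solutions.

Our hypotheses on $f\in\mathcal{C}^1[0,\infty)$ are those of \cite{cmp}. With $F(s):=\int_0^sf$, we assume throughout:
\begin{itemize}
\item[$(f1)$] $|F(s)|,\ |f(s)s|,\ |f'(s)s^2|\le A\min\{s^p,s^q\}$ for some $A>0$ and $2<p<2^*<q$.
\item[$(f2)$] $0\le\theta F(s)\le f(s)s<f'(s)s^2$ for some $\theta>2$ and all $s>0$.
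\end{itemize}
Set $\|u\|^2:=\int|\nabla u|^2$ and $J(u):=\frac12\|u\|^2-\int F(u)$. Let $\G$ be the set of positive ground states of \eqref{lim} which are radial about the origin.

Our main result removes both the symmetry and the restriction on the dimension, and gives $R(m)\le Cm^{2/(N-2)}$.

\begin{theorem}\label{thm:main}
Let $N\ge3$ and let the obstacle $K$ be the closure of a nonempty bounded open set of class $\mathcal{C}^1$. There are $c,C>0$ such that, whenever $2\le n\le cR^{(N-2)/2}$, problem \eqref{prob} in $\Omega_R$ has a positive solution $u_{R,n}$ with
$$(n-1)c_0<nc_0-Cn^2R^{2-N}\le J(u_{R,n})\le nc_0-cn^2R^{2-N}.$$
Moreover, for each fixed $n$ there are $\omega_{R,i}\in\G$ and $\xi_{R,i}\in\Omega_R$ such that, as $R\to\infty$,
$$\Big\|u_{R,n}-\sum_{i=1}^n\omega_{R,i}(\cdot-\xi_{R,i})\Big\|\to0,\qquad |\xi_{R,i}-\xi_{R,j}|\to\infty\ \ (i\ne j),\qquad \dist(\xi_{R,i},RK)\to\infty.$$
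\end{theorem}

For multiplicity alone, the obstacle need not be smooth or contain a large ball.

\begin{theorem}\label{thm:rough}
Let $N\ge3$. There are $n_0\ge2$ and $c>0$, depending only on $N$ and $f$, such that the following holds for every obstacle $K$.
\begin{itemize}
\item[$(a)$] If $K$ has positive capacity and $n\ge n_0$ then, for all large $R$, problem \eqref{prob} in $\Omega_R$ has a positive solution with energy in $((n-1)c_0,nc_0)$.
\item[$(b)$] If $K$ contains a union of closed unit balls of volume $V$, then \eqref{prob} has a positive solution with energy in $((n-1)c_0,nc_0)$ for every $n_0\le n\le cV^{(N-2)/2N}$.
\end{itemize}
If all positive solutions to \eqref{lim} are ground states, as happens for \eqref{model}, then $n_0=2$.
\end{theorem}

The hypothesis in $(a)$ is optimal: if $K$ has zero capacity, then \eqref{prob} is the same problem as \eqref{lim}.

Next we return to the ball in dimension three. We write $\R^3\equiv\mathbb{C}\times\R$ and set
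$$\kappa:=\frac{q-4}{q-2}\in\Big(\frac12,1\Big).$$

\begin{theorem}\label{thm:polygon}
Let $N=3$ and $K=\overline B_1$. There are $c,C,\delta,D>0$ such that, whenever $2\le n\le cR^\kappa$, problem \eqref{prob} in $\Omega_R$ has a positive $\Gamma_n$-invariant solution $v_{R,n}\le C$ with these properties.
\begin{itemize}
\item[$(a)$] There are points $\xi_j=(\mathrm{e}^{2\pi\mathrm{i}j/n}\zeta,0)$, $0\le j<n$, at least $5D$ apart and with $R\le|\zeta|\le CR$, such that $\{v_{R,n}>\delta\}$ is contained in $\bigcup_jB_D(\xi_j)$ and meets each of these balls. Also $\int_{B_D(\xi_j)}f(v_{R,n})\ge\delta$.
\item[$(b)$] $cR^{-1}n^2\log n\le nc_0-J(v_{R,n})\le CR^{-1}n^2\log n$.
\item[$(c)$] For fixed $n$, as $R\to\infty$, the function $v_{R,n}$ has the profile stated in Theorem \ref{thm:main}, with $n$ copies of one ground state placed at a $\Gamma_n$-orbit.
\end{itemize}
\end{theorem}

By $(a)$, these solutions are nonradial and mutually noncongruent. This proves the conjecture of \cite{cmp}, symmetries included. The exponent $\kappa$ cannot be increased, even if the symmetry is dropped.

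\begin{theorem}\label{thm:sharp}
Let $N=3$ and $K=\overline B_1$, and assume that $f(s)\ge A's^{q-1}$ on $[0,1]$ for some $A'>0$. Given $M$, there is $C$ such that, for large $R$, every positive solution $u\le M$ to \eqref{prob} in $\Omega_R$ satisfies
$$\int_{\Omega_R}f(u)\,\frac{R}{|x|}\,\mathrm{d}x\le CR^\kappa\log^3R.$$
\end{theorem}

For \eqref{model} the bound $u\le M$ is automatic, by the blow-up argument of \cite{gs}. So the largest number of peaks that a positive solution can have within distance $O(R)$ of the ball lies between $cR^\kappa$ and $CR^\kappa\log^3R$.

Some questions remain open. We do not know the optimal range of $n$ for $N\ge4$, nor for general obstacles in $\R^3$. In Theorems \ref{thm:main} and \ref{thm:rough} we determine the shape of the solutions only for smooth $K$ and fixed $n$.

To prove Theorems \ref{thm:main} and \ref{thm:rough} we link the configurations of $n$ peaks on a large sphere with the functions having one peak on each of $n$ parallel rays issuing from the obstacle. The use of mod $2$ classes of configuration spaces goes back to Bahri and Coron \cite{bc}, and the barycenters to Cerami and Passaseo \cite{cp}. For Schr\"odinger equations with positive mass and a potential, constraints on individual peaks were used by Cerami, Passaseo and Solimini \cite{cps}, a max-min over angles and radii by Molle and Passaseo \cite{mp}, and an intersection argument between two families of peaks by Zhang \cite{z}. In those problems the peaks interact exponentially and the limit problem has a unique positive solution. Here all pairs of peaks interact through the Newtonian kernel, and \eqref{lim} may have many positive solutions.

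Section \ref{sec:setting} sets up the variational framework. Compactness is treated in Section \ref{sec:compact} and the energy estimates in Section \ref{sec:energy}. Theorems \ref{thm:main} and \ref{thm:rough} are proved in Section \ref{sec:mult}, and Theorems \ref{thm:polygon} and \ref{thm:sharp} in Section \ref{sec:three}.

\section{The variational setting and the limit problem}\label{sec:setting}

We extend $f$ by zero to $s<0$ and set $g(s):=f(s)/s$, $g(0):=0$. Then $J$ is of class $\mathcal{C}^2$ on $X:=D^{1,2}(\R^N)$, the Hessian $J''(u)$ is the identity minus a compact operator, and nontrivial solutions are positive. By $(f2)$, the functions $g$ and $H(s):=\frac12f(s)s-F(s)$ are strictly increasing on $[0,\infty)$. Hence $f$ is superadditive there, and $F(s)$ and $F(\sqrt s)$ are convex. We write $G(x)=\gamma_N|x|^{2-N}$ for the fundamental solution of $-\Delta$, and $|u|_E$ for the norm of $u$ in $L^{2^*}(E)$.

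We use the following known facts; see \cite{bl,v} and \cite[Sections 2 and 3]{cmp}. Every nontrivial solution $W$ to \eqref{lim} is radial and strictly decreasing about some point, and satisfies $\|W\|^2=NJ(W)$ and
\begin{equation}\label{decay}
c(1+|x|)^{2-N}\le W\le C(1+|x|)^{2-N},\qquad |\nabla W|\le C(1+|x|)^{1-N},
\end{equation}
with constants depending on $W$. The ground states are the minimizers of $J$ on the Nehari set $\mathcal{N}:=\{v\ge0:v\ne0,\ J'(v)v=0\}$. With $P:=\frac{N-2}2c_0$, one has
\begin{equation}\label{sobolev}
\int F(v)\le P\Big(\frac{\|v\|^2}{Nc_0}\Big)^{N/(N-2)}\qquad\text{for all }v\in X,
\end{equation}
and $v$ is a ground state if and only if $\|v\|^2=Nc_0$ and $\int F(v)=P$.

We also use the Brezis--Lieb lemma for $F(s)$ and $f(s)s$, and the vanishing lemma \cite[Lemma 3.3]{cmp}. The latter says that $\int f(v_k)v_k\to0$ if $(v_k)$ is bounded in $X$ and $v_k(\cdot+y_k)\rightharpoonup0$ for every sequence $(y_k)$.

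\begin{lemma}\label{lem:G}
If $\|v_k\|^2\to Nc_0$ and $\int F(v_k)\to P$, then a subsequence of $(v_k)$ converges, after translations, to an element of $\G$. In particular, $\G$ is compact in $X$.
\end{lemma}

\begin{proof}
By the vanishing lemma we may assume that $v_k\rightharpoonup v\ne0$. Let $t:=\|v\|^2/Nc_0$. The Brezis--Lieb lemma and \eqref{sobolev} give $1\le t^{N/(N-2)}+(1-t)^{N/(N-2)}$. So $t=1$ and $v_k\to v$. If the $v_k$ are radially decreasing, the translations are bounded.
\end{proof}

For $V\ge0$ set $[V]:=\sup G*V$ and $T_Vv:=G*(Vv)$. The next lemma collects standard estimates for potentials of Kato class.

\begin{lemma}\label{lem:kato}
\begin{itemize}
\item[$(a)$] If $|u|_E\le1$, then $[g(u)1_E]\le C|u|_E^{p-2}$.
\item[$(b)$] $\int Vv^2\le[V]\|v\|^2$ and $\|T_Vv\|\le[V]\|v\|$.
\item[$(c)$] If $w=G*\mu$ with $\mu\ge0$, then $T_Vw\le2^{N-1}[V]w$.
\item[$(d)$] If, in addition, $[V]\le2^{-N}$ and $u\le w+\phi+T_Vu$ with $u,w,\phi\in X$, then $u\le2w+\tilde\phi$ for some $\tilde\phi\in X$ with $\|\tilde\phi\|\le2\|\phi\|$.
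\end{itemize}
\end{lemma}

\begin{proof}
$(a)$: Fix $\tilde q\in(2^*,q]$ with $\tilde q-2<2^*$. Split $G$ at $|x|=1$ and apply H\"older's inequality, using $g(s)\le A|s|^{p-2}$ for the inner part and $g(s)\le A|s|^{\tilde q-2}$ for the outer part.

$(b)$: By Schur's test, the kernel $V^{1/2}(x)G(x-y)V^{1/2}(y)$ has norm at most $[V]$ on $L^2$.

$(c)$: Use $G(x-z)G(z-y)\le2^{N-2}G(x-y)\big(G(x-z)+G(z-y)\big)$.

$(d)$: Iterate the inequality and take $\tilde\phi:=\sum_{j\ge0}T_V^j\phi$.
\end{proof}

Apply $(d)$ to $\omega\in\G$, with $V=g(\omega)$ outside a large ball. Together with Lemma \ref{lem:G} and elliptic regularity, this gives a constant $M_0$ such that
$$\omega(x)\le M_0(1+|x|)^{2-N}\qquad\text{for all }\omega\in\G.$$
Finally, let $\bar u(x)$ be the mean of $u$ over $B_1(x)$. It is continuous, vanishes at infinity, and $|\bar u(x)|\le C|u|_{B_1(x)}$.

\section{Concentration and compactness}\label{sec:compact}

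We will first solve the problem in $\Omega\cap B_L$, where the Palais--Smale condition holds, and then let $L\to\infty$. We start with the usual splitting lemma.

\begin{lemma}\label{lem:split}
Assume one of the following:
\begin{itemize}
\item[$(A)$] $\Omega_k=\Omega\cap B_{L_k}$ with $L_k\to\infty$;
\item[$(B)$] $K$ is as in Theorem \ref{thm:main} and $\Omega_k=\Omega_{R_k}\cap B_{L_k}$, with $R_k\to\infty$ and $R_k^2\le L_k\le\infty$.
\end{itemize}
Let $u_k\in D_0^{1,2}(\Omega_k)$ be bounded in $X$, and assume that the gradient of $J$ in $D_0^{1,2}(\Omega_k)$ at $u_k$ tends to zero. Then, along a subsequence,
$$u_k=u_0+\sum_{j=1}^lW_j(\cdot-y_k^j)+o(1)\ \text{ in }X,\qquad J(u_k)\to J(u_0)+\sum_{j=1}^lJ(W_j).$$
Here the $W_j$ are positive solutions to \eqref{lim}, radial about $0$, and both $|y_k^i-y_k^j|$, $i\neq j$, and $\dist(y_k^j,\R^N\smallsetminus\Omega_k)$ tend to infinity. In case $(A)$, $u_0$ solves \eqref{prob} and $|y_k^j|\to\infty$. In case $(B)$, $u_0=0$.
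\end{lemma}

\begin{proof}
In case $(A)$ let $u_0$ be the weak limit of $u_k$. Suppose that $u_k(\cdot+y_k)\rightharpoonup W\ne0$, with $|y_k|\to\infty$ in case $(A)$. A subsequence of $\Omega_k-y_k$ converges to $\R^N$ or to a half-space, and $W$ solves the Dirichlet problem there. A half-space admits no nontrivial solution \cite{el}, so $W$ solves \eqref{lim}.

Extract such limits along mutually diverging sequences. Each one takes at least $Nc_0$ from $\|u_k\|^2$, so the process stops. The remainder $r_k$ then satisfies $\int f(r_k)r_k\to0$ by the vanishing lemma. By the Brezis--Lieb lemma,
$$\|u_k\|^2=\int f(u_k)u_k+o(1)=\|u_0\|^2+\sum_j\|W_j\|^2+o(1).$$
Hence $\|r_k\|\to0$.
\end{proof}

Since peaks attract each other, a sequence of exact solutions cannot break into several pieces.

\begin{lemma}\label{lem:compact}
Let $u_k$ be positive solutions in $\Omega\cap B_{L_k}$ with bounded energy, where $L_k\to\infty$. Along a subsequence, either $u_k$ converges in $X$ to a solution to \eqref{prob}, or $u_k(\cdot+y_k)$ converges in $X$ to a positive solution to \eqref{lim} for some $y_k$.
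\end{lemma}

\begin{proof}
Constants may depend on the sequence. By $(f2)$, Lemma \ref{lem:split} applies. Call \emph{centers} the points $y_k^j$, together with $y_k^0:=0$ if $u_0\ne0$. We must show that there is at most one center. Assume otherwise. Let $d_k\to\infty$ be the least distance between two centers, and let $y_k$ belong to a closest pair. Fix $S$ with $K\subset B_S$.

\emph{Step 1: pointwise bounds.} Moving planes \cite{gnn} can be pushed from $\partial B_{L_k}$ up to distance $(L_k+S)/2$ from the origin before the reflected cap meets $B_S$. So $u_k$ decreases in each direction $e$ on $\{x\cdot e>(L_k+S)/2\}$. As $W_j$ has a strict maximum at $0$, we get $|y_k^j|\le L_k/2+C$.

For large $D$, the $L^{2^*}$-norm of $u_k$ outside the balls $B_D(y_k^j)$ is small. Since $u_k\le G*f(u_k)$, Lemma \ref{lem:kato} gives
\begin{equation}\label{above}
u_k(x)\le C\sum_j|x-y_k^j|^{2-N}\qquad\text{outside }\textstyle\bigcup_jB_{2D}(y_k^j).
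\end{equation}
By superharmonicity, $u_k\ge c$ on $\partial B_1(y_k^j)$ for $j\ge1$. The maximum principle in $B_{L_k}\smallsetminus(B_S\cup B_1(y_k^j))$ yields
\begin{equation}\label{below}
u_k(x)\ge c\Big(|x-y_k^j|^{2-N}-(2S/|y_k^j|)^{N-2}|x|^{2-N}-(L_k/3)^{2-N}\Big).
\end{equation}
Likewise, if $u_0\ne0$, then $u_k\ge c(|x|^{2-N}-L_k^{2-N})$ for $2S\le|x|\le L_k$.

\emph{Step 2: rescaling.} Set $U_k(x):=d_k^{N-2}u_k(y_k+d_kx)$. Along a subsequence, at least two of the rescaled centers converge to distinct points $z^j$, and the others go to infinity. The rescaled obstacle shrinks to a point $z^*$ or goes to infinity. The rescaled ball $B_{L_k}$ converges to a domain $\mathcal{D}$, which is either $\R^N$ or a ball centered at $z^*$ that contains the $z^j$.

By \eqref{above}, $|\Delta U_k|\le Cd_k^{-2}$ locally away from the $z^j$ and $z^*$. So $U_k$ converges there in $\mathcal{C}^1$ to a harmonic function $U\ge0$, which vanishes on $\partial\mathcal{D}$ or at infinity and satisfies $U\le C\sum_j|x-z^j|^{2-N}$. By B\^ocher's theorem,
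$$U=\sum_jm_jG_{\mathcal{D}}(\cdot,z^j),$$
where $G_{\mathcal{D}}$ is the Green function. The lower bounds of Step 1 give $m_j>0$ for every $j$.

\emph{Step 3: balance of forces.} Let $z^j\ne z^*$. On the sphere of radius $\eps d_k$ about $y_k^j$ we have Poho\v zaev's identity
$$\int\Big(\partial_\nu u_k\nabla u_k-\tfrac12|\nabla u_k|^2\nu+F(u_k)\nu\Big)=0.$$
After rescaling, the last term is $O(d_k^{-2})$. Letting $k\to\infty$ and then $\eps\to0$, we find that the gradient of $U-m_jG(\cdot-z^j)$ vanishes at $z^j$.

Place the origin at $z^*$ if this point is finite, and choose $x:=z^j$ farthest from the origin. Then $x\ne z^*$. For any other $y=z^i$ we have $x\cdot(x-y)>0$. If $\mathcal{D}=\R^N$, every other pole contributes a negative radial derivative at $x$, a contradiction. Otherwise, scale $\mathcal{D}$ to the unit ball and put $\ell^2:=|x|^2|y|^2-2x\cdot y+1>|x-y|^2$. Then
$$x\cdot\nabla_xG_{\mathcal{D}}(x,y)=-(N-2)\gamma_N\Big(\frac{|x|^2-x\cdot y}{|x-y|^N}-\frac{|x|^2|y|^2-x\cdot y}{\ell^N}\Big)<0.$$
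The regular part of $G_{\mathcal{D}}(\cdot,x)$ contributes a positive multiple of $|x|^4-|x|^2<0$. This is again a contradiction.
\end{proof}

The second alternative will be excluded by counting negative directions.

\begin{lemma}\label{lem:index}
There is $C=C(N,f)$ such that, for every positive solution $W$ to \eqref{lim}, any subspace on which $J''(W)\le0$ has dimension at most $C+J(W)/c_0$.
\end{lemma}

\begin{proof}
Let $W$ be radial about $0$. The function $-W'>0$ solves the linearized equation for the first spherical harmonics. Hence, on functions with zero spherical means, $J''(W)$ is nonnegative and its kernel is spanned by the $\partial_iW$. It remains to consider radial functions.

Let $A_j:=\{2^j<|x|<2^{j+1}\}$ and $V_j:=4^j\sup_{A_j}f'(W)$ for $j\in\mathbb{Z}$, and let $c_*:=(N-2)^2/32$. Hardy's inequality gives
$$J''(W)[v,v]\ge\sum_j\int_{A_j}\Big(\tfrac12|\nabla v|^2+4^{-j}(c_*-V_j)v^2\Big).$$
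If $V_j<c_*$, the $j$-th form is positive definite. Otherwise it is positive definite on the radial functions with zero mean on each of at most $CV_j^{1/2}\le CV_j^{(N-2)/2}$ shells of equal width. So the radial count is at most $C\sum_jV_j^{(N-2)/2}$.

Let $s_j:=W(2^j)$. By $(f1)$ and Hardy's inequality,
$$V_j^{(N-2)/2}\le C2^{j(N-2)}s_j^2\min\{s_j^{p-2^*},s_j^{q-2^*}\}^{(N-2)/2},\qquad \sum_j2^{j(N-2)}s_j^2\le CJ(W).$$
Hence, for a small $\eps>0$, the terms with $s_j\notin[\eps,1/\eps]$ contribute at most $J(W)/c_0$. If $s_j\in[\eps,1/\eps]$, then $-\Delta W\ge g(\eps)W>0$ in $B_{2^j}$. So $g(\eps)$ is at most the first Dirichlet eigenvalue of this ball, and $2^j\le C_\eps$. As $V_j\le C_\eps4^j$, these terms have a bounded sum.
\end{proof}

\section{Bounds for the energy of multipeak functions}\label{sec:energy}

Constants in this section depend only on $N$ and $f$, and in particular not on $n$ or $K$. Fix $\omega\in\G$ and $S\ge1$ with $K\subset B_S$. Let $\psi$ be a radial cut-off function with $\psi=0$ in $B_{2S}$, $\psi=1$ outside $B_{3S}$, and $|\nabla\psi|\le2/S$.

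\begin{proposition}\label{prop:upper}
There are $\tau\in(0,\frac14)$, $D>0$, $\Lambda\ge10$ and $c>0$ with the following property. Let $\rho:=\Lambda S$ and $2\le n\le\rho^{N-2-2/(q-2)}$. Let $v:=\sum_{i=1}^nt_i\omega(\cdot-\xi_i)$, where $|t_i-1|\le\tau$, $|\xi_i|=\rho$ and $|\xi_i-\xi_j|\ge D$ for $i\ne j$. Then
$$J(\psi v)\le\sum_iJ(t_i\omega)-c\sum_{i<j}|\xi_i-\xi_j|^{2-N}\qquad\text{and}\qquad\|\psi v-v\|^2\le Cn^2S^{2-N}.$$
\end{proposition}

\begin{proof}
Superadditivity gives $F(a+b)-F(a)=\int_0^bf(a+s)\,\mathrm{d}s\ge f(a)b+F(b)$ for $a,b\ge0$. Apply this inductively to $s_1\ge\dots\ge s_n\ge0$. Since $g$ is increasing, we get
$$F\Big(\sum_is_i\Big)\ge\sum_iF(s_i)+\sum_{i<j}\max\{f(s_i)s_j,\,f(s_j)s_i\}.$$
So, with $\omega_i:=\omega(\cdot-\xi_i)$, the difference $J(v)-\sum_iJ(t_i\omega)$ is at most
$$\sum_{i<j}\Big(t_it_j\int f(\omega_i)\omega_j-\int_{B_{D/2}(\xi_i)}f(t_i\omega_i)t_j\omega_j-\int_{B_{D/2}(\xi_j)}f(t_j\omega_j)t_i\omega_i\Big).$$
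Let $m:=\int f(\omega)$. From $\omega=G*f(\omega)$ and \eqref{decay} we get $\omega(x)/G(x)\to m$ as $|x|\to\infty$. Hence each of the three terms in the bracket equals $(m^2+o(1))G(\xi_i-\xi_j)$ as $\tau\to0$ and $D\to\infty$. This proves the first inequality for $v$ in place of $\psi v$, with a gain of at least $cn^2\rho^{2-N}$.

In $B_{3S}$ we have $v+\rho|\nabla v|\le Cn\rho^{2-N}$. As $F(s)\le As^q$ and $(n\rho^{2-N})^{q-2}\le\rho^{-2}$,
$$\int_{B_{3S}}\big(|\nabla v|^2+S^{-2}v^2+F(v)\big)\le C\Lambda^{2-N}n^2\rho^{2-N}.$$
This bounds the cost of the cut-off, and it is less than half of the gain if $\Lambda$ is large.
\end{proof}

We turn to the lower bound. The effect of the obstacle on a peak at $x$ is measured by
$$e_K(x):=\sup_{s\ge1}\ s^{4-2N}\cp\big(K\cap\overline B_s(x)\big),$$
where $\cp(E):=\inf\{\|v\|^2:v\ge1\text{ near }E\}$. Note that $e_K\le C$, and that $e_K(x)\ge ce_K(y)$ if $|x-y|\le1$.

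Let $x=(x_1,\dots,x_n)$ and $b>0$ satisfy $\sum_{j\ne i}|x_i-x_j|^{2-N}\le b$ for every $i$. Set
$$r:=\tfrac14b^{-1/(N-2)},\qquad B^i:=B_r(x_i),\qquad O:=\R^N\smallsetminus\textstyle\bigcup_iB^i,$$
so that $|x_i-x_j|\ge4r$. Define
$$\sigma(u,x):=\max\Big\{|u|_O,\ \max_i\min_{\omega'\in\G}|u-\omega'(\cdot-x_i)|_{B^i}\Big\}.$$

\begin{proposition}\label{prop:lower}
There are $\eta,b_0,C_1>0$ with the following property. Let $b\le b_0$, and let $u\in D_0^{1,2}(\Omega)$ satisfy $\sigma(u,x)\le\eta$, $J(u)\le nc_0$ and $\int_{B^i}F(u)=P$ for every $i$. Then
\begin{itemize}
\item[$(a)$] $J(u)>nc_0-C_1nb$;
\item[$(b)$] $e_K(x_i)\le C_1nb$ for every $i$;
\item[$(c)$] $|u|_O$ and $\inf_{\omega'\in\G,\,y\in\R^N}|u-\omega'(\cdot-y)|_{B^i}$ tend to zero, uniformly in $i$ and $u$, as $nb\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: duality.} Let $f_i:=f(u)1_{B^i}$ and $w_i:=\lambda_iG*f_i$, where $\lambda_i>0$ is chosen so that $\|w_i\|^2=Nc_0$. If $\eta$ and $b_0$ are small, $G*f_i$ is close to a ground state centered at $x_i$. So $\lambda_i\in[\frac12,2]$ and $\int_{B_1(x_i)}f_i\ge c$, whence
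\begin{equation}\label{wi}
w_i\ge c(1+|\cdot-x_i|)^{2-N}.
\end{equation}
By \eqref{sobolev}, $e_i:=P-\int F(w_i)\ge0$. Convexity of $F$ gives $\int F(w_i)\ge P+\int f_i(w_i-u)$, that is,
$$\langle u,w_i\rangle\ge Nc_0+\lambda_ie_i.$$
Put $w:=\sum_iw_i$ and $\phi:=u-w$. Since $\|u\|^2=\|\phi\|^2+2\langle u,w\rangle-\|w\|^2$, we obtain
\begin{equation}\label{dual}
J(u)\ge nc_0+\frac12\|\phi\|^2+\frac12\sum_ie_i-\frac12\sum_{i\ne j}\langle w_i,w_j\rangle-\int_OF(u).
\end{equation}
With $m_i:=\lambda_i\int f_i$ we have
\begin{equation}\label{inter}
\sum_{i\ne j}\langle w_i,w_j\rangle\le C\sum_{i\ne j}m_im_j|x_i-x_j|^{2-N}\le Cb\sum_im_i^2.
\end{equation}

\emph{Step 2: the tails.} Let $\eps>0$ and $V_i:=\lambda_ig(u)1_{B^i\smallsetminus B_{D_0}(x_i)}$. By Lemma \ref{lem:kato}$(a)$, $[V_i]\le\eps$ if $D_0$ is large and $\eta$ is small. We take $b_0$ so small that $r\ge2D_0$. Below, $C_0$ may depend on $D_0$, while $C$ does not.

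Evaluating $G*V_i$ at $x_i$ gives $\int V_i\le C\eps/b$. If $x_i$ is the center nearest to a point $y$, then $\dist(y,B^j)\ge|x_i-x_j|/4$ for $j\ne i$. So $V:=\sum_iV_i$ satisfies $[V]\le C\eps$.

Let $\mu:=\sum_i\lambda_if_i1_{B_{D_0}(x_i)}$. Each term has mass at most $C_0$, and $u=G*\mu+\phi+T_Vu$. Lemma \ref{lem:kato}$(d)$ and $u\ge\phi$ give
\begin{equation}\label{pointwise}
|u|\le2G*\mu+|\tilde\phi|+|\phi|,\qquad\|\tilde\phi\|\le2\|\phi\|.
\end{equation}
Now $m_i\le C_0+\int V_i|u|$, and $\int V_i\,(G*\mu)=\int(G*V_i)\,\mu\le C_0$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:kato}$(b)$,
\begin{equation}\label{mass}
b\sum_im_i^2\le C_0nb+C\eps\int V(\tilde\phi^2+\phi^2)\le C_0nb+C\eps^2\|\phi\|^2.
\end{equation}
In $O$ we have $G*\mu\le C_0\sum_i\min\{G(\cdot-x_i),\gamma_Nr^{2-N}\}$. This sum is the potential of uniform unit charges on the spheres $\partial B^i$, so
\begin{equation}\label{spheres}
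\Big\|\sum_i\min\{G(\cdot-x_i),\gamma_Nr^{2-N}\}\Big\|^2=n\gamma_Nr^{2-N}+\sum_{i\ne j}G(x_i-x_j)\le Cnb.
\end{equation}
Therefore \eqref{pointwise} yields $|u|_O^2\le C_0nb+C\|\phi\|^2$. Also $\int_OF(u)\le A\eta^{2^*-2}|u|_O^2$.

\emph{Step 3: conclusion.} Fix $\eps$, then $D_0$, $\eta$ and $b_0$. Inserting the above estimates in \eqref{dual} we obtain
$$J(u)\ge nc_0-Cnb+\frac14\|\phi\|^2+\frac12\sum_ie_i.$$
This proves $(a)$, and shows that $\|\phi\|^2+\sum_ie_i\le Cnb$.

As $u\in D_0^{1,2}(\Omega)$, the function $-\phi$ is a limit of functions that equal $w$ near $K$. By \eqref{wi}, $\|\phi\|^2\ge cs^{4-2N}\cp(K\cap\overline B_s(x_i))$ for all $s\ge1$. This is $(b)$.

Finally, $|u|_O^2\le Cnb$, and \eqref{mass} gives $m_j\le C\sqrt n$. So $\sum_{j\ne i}w_j\le Cb\sqrt n$ in $B^i$, and $|u-w_i|_{B^i}\le C\sqrt{nb}$. Since $e_i\le Cnb$, statement $(c)$ follows from Lemma \ref{lem:G}.
\end{proof}

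\section{Multiple positive solutions}\label{sec:mult}

Write $x=(x',x_N)\in\R^{N-1}\times\R$. Let $K\subset B_S$ with $S\ge1$, and let $n\ge2$. Assume that $a_1,\dots,a_n\in B_S$ and $b>0$ satisfy
\begin{equation}\label{crit}
\sum_{j\ne i}|a_i'-a_j'|^{2-N}\le b\qquad\text{and}\qquad nb\le\eps_0\,e_K(a_i)\qquad\text{for every }i,
\end{equation}
where $\eps_0=\eps_0(N,f)$ is small. Then $n^2S^{2-N}\le Cnb\le C\eps_0$. With a small constant $c_1>0$, to be fixed below, set
$$\alpha:=nc_0-2C_1nb>(n-1)c_0,\qquad\alpha':=nc_0-C_1nb,\qquad\beta:=nc_0-c_1n^2S^{2-N}.$$

\begin{theorem}\label{thm:general}
There is $n_0=n_0(N,f)$ such that, if \eqref{crit} holds and $n\ge n_0$, then \eqref{prob} has a positive solution with energy in $[\alpha,\beta]$. If all positive solutions to \eqref{lim} are ground states, then $n_0=2$.
\end{theorem}

We first build a cycle. We may assume that $\eta$ in Proposition \ref{prop:lower} is so small that $|\omega'|_{B_1}\ge8\eta$ for all $\omega'\in\G$. Fix $D_1$ with $|\omega'|_{\{|x|>D_1-1\}}\le\eta$ for all $\omega'\in\G$. We may assume that $D>2D_1$ in Proposition \ref{prop:upper}.

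Let $\M$ be the set of unordered $n$-tuples $\{(t_i,\xi_i)\}$ with $|t_i-1|<\tau$, $|\xi_i|=\rho$ and $|\xi_i-\xi_j|>D$ for $i\neq j$. It is a manifold of dimension $nN$ with compact closure $\overline\M$. Let $\chi_L=\chi(\cdot/L)$, where $\chi$ is a cut-off function supported in $B_1$ and equal to $1$ in $B_{1/2}$. For $L\ge4\rho$ define
$$h:\overline\M\to D_0^{1,2}(\Omega\cap B_L),\qquad h(t,\xi):=\chi_L\psi\sum_it_i\omega(\cdot-\xi_i).$$
The effect of $\chi_L$ vanishes in $X$, uniformly on $\overline\M$, as $L\to\infty$. Moreover, $J(t\omega)<c_0$ for $t\ne1$. So Proposition \ref{prop:upper} shows that, for a suitable $c_1$ and all large $L$,
$$J\circ h\le\beta\ \text{ on }\overline\M,\qquad J\circ h\le nc_0-c<\alpha\ \text{ on }\overline\M\smallsetminus\M.$$
Hence $\M_0:=\{J\circ h\ge\alpha\}$ is a compact subset of $\M$.

Let $J^s:=\{u\in D_0^{1,2}(\Omega\cap B_L):J(u)\le s\}$, and take homology with coefficients in $\mathbb{Z}_2$. The map $h$ sends the fundamental class in $H_{nN}(\M,\M\smallsetminus\M_0)$ to a class $z\in H_{nN}(J^\beta,J^\alpha)$.

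\begin{lemma}\label{lem:link}
The image of $z$ in $H_{nN}(J^{nc_0},J^{\alpha'})$ is nonzero.
\end{lemma}

\begin{proof}
Here $o(1)$ means small together with $\eps_0$, uniformly in everything else. Let $r$ be as in Section \ref{sec:energy}.

\emph{Step 1: barycenters.} Let $\delta:=\frac12\min_{\omega'\in\G}\bar\omega'(0)$ and $\mathcal{T}_i:=\{|x'-a_i'|<2r\}$. Define
$$x_i(u):=\frac{\int_{\mathcal{T}_i}x\,(\bar u-\delta)^+}{\int_{\mathcal{T}_i}(\bar u-\delta)^+}.$$
This is continuous on the open subset of $X$ where the denominator is positive. The compactness of $\G$ and radial symmetry give the following property, uniformly for $\omega'\in\G$, $t\in[\frac34,2]$ and $|y'-a_i'|\le r$:
\begin{itemize}
\item[$(*)$] if $|u-t\omega'(\cdot-y)|_{\mathcal{T}_i+B_1}=o(1)$, then the denominator is at least $c$ and $x_i(u)=y+o(1)$.
\end{itemize}
Let $\mathcal{U}$ be the open set of those $u\in D_0^{1,2}(\Omega)$ for which all the $x_i=x_i(u)$ are defined and
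$$|x_i'-a_i'|<1,\qquad x_{i,N}>a_{i,N},\qquad\sigma(u,x(u))<\eta.$$
Define $\Psi:\mathcal{U}\to\R^{nN}$ and $Z\subset\mathcal{U}$ by
$$\Psi_i(u):=\Big(\int_{B_r(x_i(u))}F(u)-P,\ x_i'(u)-a_i'\Big),\qquad Z:=\{u\in\mathcal{U}:\Psi(u)=0,\ J(u)\le nc_0\}.$$

\emph{Step 2: $Z$ is closed and $J>\alpha'$ on $Z$.} Proposition \ref{prop:lower} applies to every $u\in Z$, and $(a)$ gives $J(u)>\alpha'$. By $(b)$ and \eqref{crit}, $|x_i-a_i|>1$, that is, $x_{i,N}>a_{i,N}+1$. By $(c)$, $|u|_O=o(1)$ and $|u-\omega_i'(\cdot-y_i)|_{B^i}=o(1)$ for some $\omega_i'\in\G$ and $y_i\in\R^N$. As $|u|_{B_1(x_i)}\ge7\eta$, we have $|y_i-x_i|\le D_1$. Now $(*)$ shows that the denominators are at least $c$ and that $x_i=y_i+o(1)$. Hence $\sigma(u,x(u))\le\eta/2$. So all limits of elements of $Z$ belong to $\mathcal{U}$, and $Z$ is closed.

By excision, $\Psi$ induces a homomorphism
\begin{equation}\label{hom}
H_{nN}(J^{nc_0},J^{\alpha'})\to H_{nN}(J^{nc_0},J^{nc_0}\smallsetminus Z)\to H_{nN}(\R^{nN},\R^{nN}\smallsetminus\{0\})=\mathbb{Z}_2.
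\end{equation}

\emph{Step 3: the degree.} Assume that $u=h(t,\xi)\in\mathcal{U}$. Then $|u|_{B_1(\xi_j)}\ge6\eta$, whereas $|u|_{B_1(y)}\le3\eta$ if $|y-x_i|\ge D_1$ for all $i$. So each $\xi_j$ lies within $D_1$ of some $x_i$. Since $D>2D_1$, this defines a bijection. After relabeling,
\begin{equation}\label{near}
|\xi_i'-a_i'|\le D_1+1\qquad\text{and}\qquad\xi_{i,N}>0\qquad\text{for every }i.
\end{equation}
On the set \eqref{near} we use $(t_i,\xi_i')$ as coordinates. There $|u-t_i\omega(\cdot-\xi_i)|\le Cb$ in $\mathcal{T}_i+B_1$, since $\rho^{2-N}\le Cb$. So $(*)$ gives $x_i(u)=\xi_i+o(1)$. Moreover, $|u-t_i\omega(\cdot-\xi_i)|_{B^i}\le C\sqrt b$, and $|u|_O^2\le Cnb$ as in \eqref{spheres}. Consequently,
$$\Psi_i(h(t,\xi))=\Big(\int F(t_i\omega)-P,\ \xi_i'-a_i'\Big)+o(1).$$
The function $t\mapsto\int F(t\omega)-P$ is strictly increasing and vanishes at $t=1$. Fix $\tau'\in(0,\tau)$ with $\tau'|\omega|_{\R^N}<\eta/2$, and let $Q$ be the cell where $|t_i-1|\le\tau'$ and $|\xi_i'-a_i'|\le\frac12$ for all $i$. Then $h(Q)\subset\mathcal{U}$, and $h^{-1}(Z)$ lies in the interior of $Q$. On $\partial Q$, the map $\Psi\circ h$ is linearly homotopic, without zeros, to its leading term, which has degree one mod $2$. Hence \eqref{hom} sends the image of $z$ to $1$.
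\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We claim that, for large $L$, there is a solution $u_L$ in $\Omega\cap B_L$ with $J(u_L)\in[\alpha,\beta]$ and such that $J''(u_L)\le0$ on a subspace of dimension $nN$. This is the standard index estimate for a homological critical value \cite{vi}. We recall the argument.

By $(f2)$, $\|\nabla J\|\ge1$ on $J^{nc_0+1}$ outside some ball. Let $\tilde\chi$ be a cut-off function on $D_0^{1,2}(\Omega\cap B_L)$ which equals $1$ near that ball. By the Sard--Smale theorem, $\nabla J$ has arbitrarily small regular values $y$. The functional $\tilde J(u):=J(u)-\tilde\chi(u)\langle y,u\rangle$ is uniformly close to $J$. Below $nc_0$ it satisfies the Palais--Smale condition and its critical points are nondegenerate. The inclusion $(J^\beta,J^\alpha)\subset(J^{nc_0},J^{\alpha'})$ factors through $(\tilde J^{\tilde\beta},\tilde J^{\tilde\alpha})$, for regular values $\tilde\alpha$ and $\tilde\beta$ close to $\alpha$ and $\beta$. By Lemma \ref{lem:link} and the Morse inequalities \cite{ch}, $\tilde J$ has a critical point of index $nN$ between these levels. Letting $y\to0$ proves the claim.

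Now let $L\to\infty$ and apply Lemma \ref{lem:compact}. In the first alternative we are done. In the second, $u_L(\cdot+y_L)\to W$ with $(n-1)c_0<J(W)<nc_0$, so $W$ is not a ground state. Since $f'(u_L(\cdot+y_L))\to f'(W)$ in $L^{N/2}$, the Hessians converge in norm, and $J''(W)\le0$ on a subspace of dimension $nN$. Lemma \ref{lem:index} gives $nN\le C+n$, which is false for $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
$(a)$: By Kellogg's property and Wiener's criterion \cite[Chapter 7]{ag}, every $y\in K$ outside a set of zero capacity satisfies
$$\sum_{j\ge0}2^{j(N-2)}\cp\big(K\cap\overline B_{2^{-j}}(y)\big)=\infty.$$
For such $y$,
$$R^{N-2}e_{RK}(Ry)=\sup_{s\ge1/R}s^{4-2N}\cp\big(K\cap\overline B_s(y)\big)\to\infty\qquad\text{as }R\to\infty.$$
There are infinitely many such points. Choose $n$ of them, $y_1,\dots,y_n$, and rotate so that the $y_i'$ are distinct. Then \eqref{crit} holds for $RK$ and large $R$, with $a_i=Ry_i$ and $b=CR^{2-N}$.

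$(b)$: Write $V=R^N$. By the Loomis--Whitney inequality, some coordinate projection of the union of balls has measure at least $R^{N-1}$. Let $s:=cRn^{-1/(N-1)}\ge1$. A maximal $s$-separated set of projected centers has at least $n$ elements. Choose $n$ corresponding centers $a_i$. Then $e_K(a_i)\ge c$ and
\begin{equation}\label{choice}
\sum_{j\ne i}|a_i'-a_j'|^{2-N}\le C\sum_{k=1}^n\big(sk^{1/(N-1)}\big)^{2-N}\le CnR^{2-N}=:b.
\end{equation}
So \eqref{crit} holds if $n\le cR^{(N-2)/2}$. In both cases Theorem \ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $RK$ contains a ball of radius $cR$ and lies in $B_S$ with $S=CR$. With the points chosen in \eqref{choice}, the levels $\alpha$ and $\beta$ are as in the statement, and Theorem \ref{thm:general} covers $n\ge n_0$. It remains to find, for each fixed $n\ge2$ and all large $R$, a solution with energy in $[\alpha,\beta]$ and the stated profile. The finitely many $n<n_0$ are then covered by decreasing $c$.

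Consider the $1$-Lipschitz function
$$\pi(u):=\inf\Big\{\Big\|u-\sum_{i=1}^n\omega_i(\cdot-\xi_i)\Big\|+\sum_{i\ne j}|\xi_i-\xi_j|^{-1}:\ \omega_i\in\G,\ \xi_i\in\R^N\Big\}.$$
Fix a small $\delta_0>0$. If $\pi(u)\le\delta_0$, there are $n$ disjoint closed balls of a fixed radius such that, in each of them, the value of $\bar u$ at the center exceeds its maximum on the boundary by a fixed amount. This is impossible for a radially decreasing function whose center lies outside the ball. We draw two conclusions.
\begin{itemize}
\item[$(i)$] No solution to \eqref{lim} has $\pi\le\delta_0$.
\item[$(ii)$] Let $(u_k)$ be as in case $(B)$ of Lemma \ref{lem:split}, with $\pi(u_k)\le\delta_0$ and $J(u_k)\to nc_0$. Each of the $n$ balls contains some $y_k^j$, so $l\ge n$. Hence $l=n$, all the $W_j$ are ground states, and $\pi(u_k)\to0$.
\end{itemize}
By $(ii)$ there is $\eps>0$ such that, for large $R$ and $L\ge R^2$,
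$$\|\nabla J(u)\|\ge\eps\quad\text{if }u\in D_0^{1,2}(\Omega_R\cap B_L),\quad J(u)\in[\alpha,\beta]\quad\text{and}\quad\delta_0/2\le\pi(u)\le\delta_0.$$
Take $R$ so large that $\beta-\alpha<\eps\delta_0/2$. By Proposition \ref{prop:upper}, $\pi\le\delta_0/2$ on $h(\M_0)$ if $R$, and then $L$, are large.

Deform $h$ by the flow of $-\nabla J/(1+\|\nabla J\|)$. A trajectory starting in $h(\M_0)$ stays in $\{\pi\le\delta_0\}$ as long as $J\ge\alpha$, because leaving this set costs at least $\eps\delta_0/2$ of energy. Suppose that $\{\pi\le\delta_0\}\cap J^{-1}[\alpha,\beta]$ contained no critical point. By the Palais--Smale condition, the flow would take $h(\overline\M)$ into $J^\alpha$ in finite time. Then $z=0$, contradicting Lemma \ref{lem:link}.

So there is a solution $u_L$ in this set. Let $L\to\infty$. By $(i)$, the second alternative of Lemma \ref{lem:compact} cannot occur. We obtain a positive solution $u_{R,n}$ in $\Omega_R$ with $\pi(u_{R,n})\le\delta_0$ and energy in $[\alpha,\beta]$. Its profile as $R\to\infty$ follows from $(ii)$ and Lemma \ref{lem:split}.
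\end{proof}

\section{The 3-dimensional case}\label{sec:three}

Let $N=3$ and $\Omega_R=\{|x|>R\}$. Since the global $\Gamma_n$-invariant minimizers have energy below $2c_0$, we minimize under a pointwise barrier. For $\zeta\in\mathbb{C}\smallsetminus\{0\}$ let $\xi_j:=(\mathrm{e}^{2\pi\mathrm{i}j/n}\zeta,0)$, and set
$$\Phi_\zeta(x):=\sum_j\frac1{1+|x-\xi_j|},\qquad b_\zeta:=\sum_{j\ne0}\frac1{|\xi_j-\xi_0|}\asymp\frac{n\log n}{|\zeta|},\qquad E_D:=\R^3\smallsetminus\bigcup_jB_D(\xi_j).$$
If $n|\zeta|^{-\kappa}\to0$, then $b_\zeta\to0$. Let $t_*:=\sqrt{\theta/(\theta-2)}$ and $M:=4t_*M_0$, and define
$$\K:=\big\{u\in D_0^{1,2}(\Omega_R)\cap\mathcal{N}:\ u\text{ is }\Gamma_n\text{-invariant},\ J(u)\le nc_0,\ u\le M\Phi_\zeta\text{ for some }|\zeta|\ge R\big\}.$$

\begin{lemma}\label{lem:tail}
For $D\ge1$, $\ [g(M\Phi_\zeta)1_{E_D}]\le CD^{5-q}(1+b_\zeta)+C(n|\zeta|^{-\kappa})^{q-2}$.
\end{lemma}

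\begin{proof}
Let $\varphi(x)$ be the mean of $|x-y|^{-1}$ over the unit horizontal circle. Compare each term of $\Phi_\zeta$, except the largest, with a mean over the adjacent arc. This gives
$$\Phi_\zeta(x)\le\max_j\frac1{1+|x-\xi_j|}+\frac{Cn}{|\zeta|}\,\varphi\Big(\frac x{|\zeta|}\Big).$$
Recall that $g(s)\le As^{q-2}$ and $q>6$. The potential of $|x|^{2-q}1_{\{|x|\ge D\}}$ is at most $CD^{5-q}(1+|x|)^{-1}$, and $\Phi_\zeta\le1+Cb_\zeta$. This accounts for the first term. As $\varphi^{q-2}\in L^1\cap L^2$, we have $[\varphi^{q-2}]<\infty$. By scaling, the second term contributes $C(n/|\zeta|)^{q-2}|\zeta|^2$.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $u_k\in\K$, with parameters $R_k,n_k,\zeta_k$, and assume that $n_k|\zeta_k|^{-\kappa}\to0$. Along a subsequence, $u_k(\cdot+(\zeta_k,0))\to\omega(\cdot-y)$ a.e., for some $\omega\in\G$ and $y=(y_0,0)$ with $|y|\le C$. Moreover, $J(u_k)/n_k\to c_0$ and $\|u_k\|^2/n_k\to\|\omega\|^2$.
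\end{lemma}

\begin{proof}
By $(f2)$, $\|u_k\|^2\le Cn_k$. By symmetry, the translates converge a.e.\ to some $v\in X$ with $0\le v\le M(1+|x|)^{-1}$ and $\|v\|^2\le\liminf\|u_k\|^2/n_k$. Lemmas \ref{lem:kato}$(b)$ and \ref{lem:tail} give
$$\frac1{n_k}\int_{E_D}f(u_k)u_k\le CD^{5-q}+o(1).$$
Using bounded convergence in the balls, we get $\|u_k\|^2/n_k\to\int f(v)v$ and $J(u_k)/n_k\to\int H(v)$.

If $v=0$, then $[g(u_k)]\to0$. This is impossible, since $\|u_k\|^2=\int g(u_k)u_k^2\le[g(u_k)]\|u_k\|^2$. So $v\ne0$ and $\|v\|^2\le\int f(v)v$, and $tv\in\mathcal{N}$ for some $t\le1$. Then
$$c_0\ge\int H(v)\ge\int H(tv)=J(tv)\ge c_0.$$
Hence $t=1$ and $v$ is a ground state. It is even in the last variable, and the bound on $v$ gives $|y|\le C$.
\end{proof}

For $u\in\K$ let $\tilde u\in D_0^{1,2}(\Omega_R)$ solve $-\Delta\tilde u=f(u)$, and let $\mathcal{A}u:=t\tilde u$ be its multiple in $\mathcal{N}$.

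\begin{lemma}\label{lem:iterate}
One has $t\le t_*$ and $J(\mathcal{A}u)\le J(u)-\frac{t^2}2\|\tilde u-u\|^2$. If $nR^{-\kappa}$ is small enough, then $\mathcal{A}(\K)\subset\K$.
\end{lemma}

\begin{proof}
The convexity of $F(\sqrt s)$ and the inequality $\tilde s^2\ge2s\tilde s-s^2$ give
\begin{equation}\label{convex}
F(t\tilde s)\ge F(s)+t^2f(s)\tilde s-\tfrac{1+t^2}2f(s)s\qquad\text{for }s,\tilde s\ge0.
\end{equation}
Since $\langle\tilde u,u\rangle=\|u\|^2$, we have $\|\tilde u-u\|^2=\|\tilde u\|^2-\|u\|^2$. Integrating \eqref{convex} proves the energy inequality. Then $t^2\|\tilde u\|^2\le2t_*^2J(\mathcal{A}u)\le t_*^2\|u\|^2\le t_*^2\|\tilde u\|^2$.

For the invariance it suffices to consider a sequence as in Lemma \ref{lem:peak}, with $n_kR_k^{-\kappa}\to0$. Put $\zeta_k':=\zeta_k+y_0$. As $\omega>0$ and $u_k=0$ in $B_{R_k}$, we have $|\zeta_k'|-R_k\to\infty$. Split $f(u_k)$ into its parts in the balls $B_D(\xi_j)$ and in $E_D$. The potential of the first part is at most $(M_0+o(1))\Phi_{\zeta_k'}$, by bounded convergence. The second part is at most $Mg(M\Phi_{\zeta_k})1_{E_D}\Phi_{\zeta_k}$. Now $\Phi_{\zeta_k}$ is comparable both to $\Phi_{\zeta_k'}$ and to $G*\sum_j1_{B_1(\xi_j)}$. So Lemmas \ref{lem:kato}$(c)$ and \ref{lem:tail} bound its potential by $M_0\Phi_{\zeta_k'}$, for large $D$ and $k$. Thus
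\begin{equation}\label{barrier}
\tilde u_k\le G*f(u_k)\le3M_0\Phi_{\zeta_k'},
\end{equation}
and $\mathcal{A}u_k\le M\Phi_{\zeta_k'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Here $o(1)$ refers to $nR^{-\kappa}\to0$.

\emph{Step 1: existence.} In Proposition \ref{prop:upper} take $S=2R$, and let $v:=\sum_j\omega(\cdot-\xi_j)$ for the polygon of radius $\rho$. Then $\|\psi v\|^2=n(\|\omega\|^2+o(1))$. As in Lemma \ref{lem:peak}, $\int f(t\psi v)\psi v=n(\int f(t\omega)\omega+o(1))$ for $t=1\pm\tau$. So $t\psi v\in\mathcal{N}$ for some $|t-1|<\tau$. This function belongs to $\K$, and
\begin{equation}\label{inf}
\inf_\K J\le nc_0-cR^{-1}n^2\log n.
\end{equation}

Let $(u_k)$ be a minimizing sequence in $\K$. By Lemma \ref{lem:peak} and \eqref{inf}, $(\zeta_k)$ is bounded. So $u_k\le C_{R,n}(1+|x|)^{-1}$. Along a subsequence, $f(u_k)$ converges in $L^{6/5}$, and hence $\tilde u_k$ converges in $X$. The factors $t_k$ are bounded away from zero, because $\|\mathcal{A}u_k\|^2\ge2c_0$. Lemma \ref{lem:iterate} now gives $\|\tilde u_k-u_k\|\to0$. So $u_k$ converges to a minimizer $u\in\K$ with $\tilde u=u$. This is the solution $v_{R,n}$.

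\emph{Step 2: the energy.} Let $\Sigma$ be the sector of the points whose nearest vertex is $\xi_0$, and let $w:=G*(f(u)1_\Sigma)$. By \eqref{barrier}, $G*f(u)\le C\Phi_\zeta$. Letting $|x|\to\infty$ we get $\int_\Sigma f(u)\le C$.

Let $\ell:=|\xi_1-\xi_0|/2$. The function $G*f(u)-w$ is at most $C\Phi_\zeta\le Cb_\zeta$ in $\Sigma\smallsetminus B_\ell(\xi_0)$, and it is harmonic in $B_\ell(\xi_0)$. So it is at most $Cb_\zeta$ in $\Sigma$. As $u\le G*f(u)$,
$$\frac{\|u\|^2}n=\int_\Sigma f(u)u\le\|w\|^2+Cb_\zeta.$$
In particular, $\|w\|^2\ge c$. Let $tw\in\mathcal{N}$. Integrating \eqref{convex} over $\Sigma$ gives
$$\max\{c_0,ct^2\}\le J(tw)\le\frac{J(u)}n+\frac{t^2}2\Big(\int_\Sigma f(u)u-\|w\|^2\Big)\le\frac{J(u)}n+Ct^2b_\zeta.$$
Hence $t\le C$ and $J(u)\ge n(c_0-Cb_\zeta)$. Together with \eqref{inf}, this proves $(b)$ and $|\zeta|\le CR$.

\emph{Step 3: the shape.} By Lemma \ref{lem:peak}, there are $\delta$ and $D$ such that $\sup_{B_D(\xi_j)}u>\delta$ and $\int_{B_D(\xi_j)}f(u)\ge\delta$. Enlarging $D$, we get $u\le M(D^{-1}+Cb_\zeta)\le\delta$ in $E_D$. This proves $(a)$. For fixed $n$, Lemma \ref{lem:peak} gives $n$ weak limits whose squared norms add up to $\lim\|u\|^2$. Also $|\zeta'|-R\to\infty$, as in Lemma \ref{lem:iterate}. This proves $(c)$.
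\end{proof}

For the upper bound we use a Poho\v zaev identity with a vector field that is locally constant where $u$ is large.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Extend $u$ by zero. Then $-\Delta u=\mu-\nu$ in $\R^3$, where $\mu:=f(u)\,\mathrm{d}x$ and $\nu:=|\nabla u|\,\mathrm{d}S$ on $\partial B_R$. Set $Y:=\int_{\partial B_R}|\nabla u|^2$. Evaluating $u=G*(\mu-\nu)$ at the origin gives
$$\int f(u)\frac R{|x|}=\nu(\partial B_R)\le CRY^{1/2}.$$
So it suffices to show that $Y\le CR^{2\kappa-2}\log^6R$.

\emph{Step 1: the mean of $u$.} Let $B':=B_R(5Re_1)$. As $u>0$, the number $g(\inf_{B'}u)$ is at most the first Dirichlet eigenvalue of $B'$. Hence $\inf_{B'}u\le CR^{-2/(q-2)}=CR^{\kappa-1}$. By the weak Harnack inequality, the same bound holds for the mean of $u$ over $\{4R<|x|<6R\}$. If $m(s)$ is the mean of $u$ over $\partial B_s$, then $sm(s)$ is concave and positive for $s>R$, so it is nondecreasing. Therefore
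\begin{equation}\label{mean}
\int_{B_{4R}}u\le CR^{\kappa+2}.
\end{equation}

\emph{Step 2: local estimates.} Let $1\le d\le R/4$. The constants below do not depend on $d$. Cover $\overline B_{2R}$ by balls $B$ of radius $d$ such that the concentric balls $4B$ lie in $B_{4R}$ and have bounded overlap. Set
$$a_B:=d^{-3}\int_{4B}u+d^{-1}\nu(4B)+R^{-2}.$$
Testing the equation with a cut-off function gives $\mu(2B)\le Cda_B$. Let $\mu_B:=\mu|_{2B}$. As $u-G*\mu_B$ is subharmonic in $2B$, we have $u\le G*\mu_B+Ca_B$ in $B$.

We now argue as in Cartan's lemma. Let $\lambda$ be a large constant. By Vitali's covering lemma, the points $x\in B$ such that $\mu_B(B_s(x))>\lambda a_Bs$ for some $s>0$ lie in a union $E_B$ of open balls, centered in $B$, whose radii add up to at most $Cd/\lambda$. For $x\in B\smallsetminus E_B$, using $f(u)\le f(M)$ for $s<1/R$, we get
$$G*\mu_B(x)=\frac1{4\pi}\int_0^\infty\frac{\mu_B(B_s(x))}{s^2}\,\mathrm{d}s\le CR^{-2}+C\lambda a_B\log R.$$
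Let $E:=\bigcup_BE_B$. Fix $\lambda$ so that the balls of $E$ which meet any given closed ball of radius $d$ have radii adding up to at most $d/4$. Then $u\le k:=Ca_B\log R$ in $B\smallsetminus E$.

Test the equation with $\phi\min\{u,k\}$, where $\phi$ is a cut-off function equal to $1$ in $B$ and supported in $2B$. With $\Theta(s):=\int_0^s\min\{t,k\}\,\mathrm{d}t\le ks$, we obtain
$$\int_{\{u<k\}}\phi|\nabla u|^2=\int\phi\min\{u,k\}\,\mathrm{d}\mu+\int\Theta(u)\Delta\phi\le Ckda_B.$$
Since $F(u)\le kf(u)$ where $u\le k$, it follows that
\begin{equation}\label{good}
\int_{B\smallsetminus E}\big(|\nabla u|^2+F(u)\big)\le Cd\,a_B^2\log R.
\end{equation}

\emph{Step 3: the vector field.} Let $e$ be one of the six vectors $\pm e_i$, and let $\Sigma_e:=\{x\in\partial B_R:x\cdot e\ge R/2\}$. These caps cover $\partial B_R$. Let $\varrho(x)$ be the infimum, over the paths from $\Sigma_e$ to $x$, of the length traveled outside $E$. The function $\varrho$ is $1$-Lipschitz and locally constant in $E$. By the choice of $\lambda$, a path from the center of a ball of radius $d$ to its boundary travels at least $d/2$ outside $E$. So $\varrho\ge\frac12(\dist(\cdot,\Sigma_e)-d)$.

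Hence $\varphi:=(1-8\varrho/R)^+$ equals $1$ on $\Sigma_e$ and vanishes at distance $R/2$ or more from $\Sigma_e$. In particular, $\varphi\,x\cdot e\ge0$ on $\partial B_R$. The tensor $\mathsf{T}:=\nabla u\otimes\nabla u-(\frac12|\nabla u|^2-F(u))I$ is divergence free in $\Omega_R$, so
$$\frac12\int_{\partial B_R}|\nabla u|^2\varphi\,\frac{x\cdot e}R=-\int_{\Omega_R}\mathsf{T}e\cdot\nabla\varphi\le\frac CR\int_{B_{2R}\smallsetminus E}\big(|\nabla u|^2+F(u)\big).$$
Sum over $e$, and use \eqref{good}, \eqref{mean} and $\nu(4B)^2\le Cd^2\int_{4B\cap\partial B_R}|\nabla u|^2$. This yields
$$Y\le C\,\frac{d\log R}R\sum_Ba_B^2\le C\,\frac{d\log R}R\Big(Y+\Big(\frac Rd\Big)^6R^{2\kappa-2}\Big).$$
Taking $d=cR/\log R$ with $c$ small, we absorb $Y$ and obtain the required bound.
\end{proof}

\end{document}
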